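# Robust Strange Nonchaotic Attractors with an Arbitrarily Large Gap between Box-Counting and Information Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $N\ge1$ and $d\ge2$ we construct a $C^2$-open set of diffeomorphisms of the $d$-torus, forced by $N$ quasiperiodic phases, that have a strange nonchaotic attractor of information dimension $N$ and box-counting dimension $N+d$. All $d$ Lyapunov exponents of the response are proved to be negative, for every incommensurate frequency vector. For frequencies in any prescribed Diophantine class, almost every orbit is moreover dense in the whole phase space. The same attractors occur robustly in quasiperiodically forced differential equations on Euclidean space.

## I. Introduction

A *strange nonchaotic attractor* (SNA) is an attractor with fractal structure whose typical orbits have no positive Lyapunov exponent [1]. Its usual setting is a quasiperiodically forced map $F$,

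$$\theta_{n+1}=\theta_n+\omega,\qquad x_{n+1}=f(\theta_n,x_n).\tag{1}$$

Here $\theta=(\theta^{(1)},\dots,\theta^{(N)})\in\mathbb T^N$, with $\mathbb T=\mathbb R/\mathbb Z$, and $\omega$ is *incommensurate*: $k\cdot\omega\notin\mathbb Z$ for all nonzero $k\in\mathbb Z^N$. Most existence proofs concern maps with a special structure [1–3], or parameter sets of positive measure obtained by excluding resonances [4–7]. An SNA is *robust* if it survives every sufficiently small smooth change of $f$.

Hunt and Ott [8] and Kim, Kim, Hunt and Ott [9] found a topological mechanism for robustness. They took $x$ to be one angle and let $f$ wind around the circle as a function of $\theta$. They proved that $F$ is then topologically transitive, so that its attractor has box-counting dimension $D_0=N+1$. Assuming that the Lyapunov exponent of $x$ is negative, they deduced that the information dimension is $D_1=N$.

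Two later results are closest to ours. Bjerklöv [10] proved negativity of the exponent, and minimality, for a robust class of strongly nonlinear circle maps with one Diophantine frequency. Avila and Krikorian [11] proved minimality and typical nonvanishing of the exponent for any $N$ and any incommensurate $\omega$, for Möbius circle maps that depend monotonically on a phase. Dimensions have also been computed for SNA's of forced interval maps [12,13]. In all these cases the response is one-dimensional and $D_0-D_1$ is at most one.

We show that $D_0-D_1$ can robustly equal any integer $d\ge2$. This is the largest value possible for a $d$-dimensional response, since always $D_1\ge N$. To our knowledge no robust SNA with a gap larger than one was known. Taking products of circle examples does not settle the question, because the proofs for the factors do not survive a coupling between them. Nor is robustness of the exponents automatic: a nonzero exponent is not an open property even for smooth linear cocycles [14].

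Section II.A defines the maps and states the results. Section II.B proves the main tool, an entropy bound that needs no arithmetic condition and no exclusion of parameters. Section II.C derives the exponents and dimensions from it. Section III.A shows that typical orbits are dense for Diophantine $\omega$, and Sec. III.B treats differential equations.

## II. Maps on a Torus of Dimension $N+d$

### A. The model and the main results

We use the maximum norm on vectors, and inequalities between vectors or matrices are entrywise. We write $\mathbf 1=(1,\dots,1)\in\mathbb R^d$, $e_1=(1,0,\dots,0)\in\mathbb R^N$, and $|X|$ for the Lebesgue measure of a set $X$.

For $\lambda>1$, let $g$ be the increasing analytic diffeomorphism of $\mathbb R$ with $g(0)=0$ and $\tan\pi g(s)=\lambda^{-1}\tan\pi s$. It satisfies $g(s+1)=g(s)+1$ and

$$g'(s)=\frac1{\lambda\cos^2\pi s+\lambda^{-1}\sin^2\pi s}=\lambda^{-1}\cos^2\pi g(s)+\lambda\sin^2\pi g(s).\tag2$$

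Let $B_0$ be the $d\times d$ matrix with ones in the first row and on the subdiagonal, and zeros elsewhere. It is primitive and unimodular. Its characteristic polynomial $z^d-z^{d-1}-\dots-1$ has one root $\beta>1$, and all other roots lie in the open unit disk [15]. We put $B=B_0^p$, where $p=p(d)$ is fixed in Lemma 1, and define

$$f^0(\theta,x)=By(x)+\theta^{(1)}\mathbf 1,\qquad y_i=g(x_i+y_1+\dots+y_{i-1}).\tag3$$

We have $y(x+\mathbf m)=y(x)+T\mathbf m$ for $\mathbf m\in\mathbb Z^d$, with a unipotent integer matrix $T\ge I$. So (3) is a family of analytic diffeomorphisms of $\mathbb T^d$. With $A=BT$, every nearby family has a lift satisfying

$$f(\theta+k,x+\mathbf m)=f(\theta,x)+A\mathbf m+k^{(1)}\mathbf 1\qquad(k\in\mathbb Z^N).\tag4$$

The winding term in (3) comes from [8,9]. Placing a sink in a map with a hyperbolic linear part recalls Smale's derived-from-Anosov maps [16].

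**Theorem.** *Fix $N\ge1$, $d\ge2$ and $\kappa,\tau>0$. For every sufficiently large $\lambda$, the family $f^0$ has a $C^2$ neighborhood $\mathcal U$ such that the following hold for all $f\in\mathcal U$ and all incommensurate $\omega$.*

*(i) There is a measurable $u:\mathbb T^N\to\mathbb T^d$, with almost everywhere invariant graph, such that $\operatorname{dist}(x_n,u(\theta_n))\to0$ exponentially for Lebesgue almost every initial point. Hence almost every orbit generates the same measure $\mu$, the lift of Lebesgue measure to this graph.*

*(ii) For Lebesgue almost every and for $\mu$-almost every orbit, all $d$ Lyapunov exponents of $x$ are at most $-\frac14\ln\lambda$.*

*(iii) The information dimension of $\mu$ is $D_1=N$.*

*(iv) $F$ is topologically transitive. Hence the only closed set attracting a nonempty open set of initial points is $\mathbb T^{N+d}$, and $D_0=N+d$. The function $u$ has no continuous version.*

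*(v) If also $\operatorname{dist}(k\cdot\omega,\mathbb Z)\ge\kappa|k|^{-\tau}$ for all $k\neq0$, then $\operatorname{supp}\mu=\mathbb T^{N+d}$ and Lebesgue almost every orbit is dense.*

Statement (iv) uses the notion of attractor of [9]. Statement (v) is stronger: it says that box counting along a single typical orbit gives $N+d$.

Throughout, $C$ denotes constants that depend only on $N,d,\kappa,\tau$, and never on $\lambda$. Put $b=2\max B_{ij}$, $\varepsilon=\lambda^{-1/8}$, and

$$\mathcal K=\{v>0:\max_i v_i\le b\min_i v_i\},\qquad \mathcal C=\{\theta:|\theta^{(1)}-\tfrac12|\le3\varepsilon\},$$

$$Q=\{|x|\le\tfrac12-2\varepsilon\},\qquad Q'=\{|x|\le\tfrac12-\varepsilon\}.$$

The set $\mathcal K$ is a convex cone. We also regard the cubes $Q,Q'$ as subsets of $\mathbb T^d$.

**Lemma 1.** *If $p$ is large, then $\lambda$ is large, and then $\mathcal U$ is small, the entries of $A$ are at least $3$ and every $f\in\mathcal U$ has the following properties.*

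*(P1) The columns of $D_xf$ lie in $\mathcal K$, its entries are at least $\lambda^{-1}$, and $\|D_xf\|\le\lambda^{d+1}$. Also $\partial f/\partial\theta^{(1)}\ge\frac12\mathbf 1$, $\|D_\theta f\|\le2$, and $\|D^2f\|\le\lambda^C$.*

*(P2) On $Q'$, $\|D_xf\|\le\lambda^{-1/2}$, and $f(\theta,\cdot)$ is $\lambda^{-1/2}$-Lipschitz for the torus distance.*

*(P3) If $\theta\notin\mathcal C$ and $\|D_xf(\theta,x)\|\le b\lambda^{1/2}$, then $f(\theta,x)\in Q$.*

*(P4) For $x,x'\in\mathbb R^d$, if $f(\theta,x)-f(\theta,x')$ is neither strictly positive nor strictly negative, then its norm is at most $\frac12|x-x'|$.*

*Proof.* Take $p$ so large that all $B_{ij}\ge3$. The matrix $Dy$ is nonnegative and triangular. Its diagonal entries are values of $g'$, which lie in $[\lambda^{-1},\lambda]$, and $\|Dy\|\le(1+\lambda)^d$. This gives (P1) for $f^0$ with room to spare.

For $|s|\le\frac12-\frac\varepsilon2$, Eq. (2) gives $g'(s)\le\lambda^{-3/4}$ and $|g(s)|\le\lambda^{-3/4}$. By induction on $i$, all arguments of $g$ in (3) lie in this range when $x\in Q'$. So $\|D_xf\|\le C\lambda^{-3/4}$ there. The torus distance between $x,x'\in Q'$ is at least $2\varepsilon|x-x'|$, and (P2) follows.

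Under the hypothesis of (P3), Eq. (2) gives $\lambda\sin^2\pi y_i\le b\lambda^{1/2}$ for each $i$. So modulo 1, $f(\theta,x)$ is within $C\lambda^{-1/4}<\varepsilon$ of $\theta^{(1)}\mathbf 1$, and it lies in $Q$.

For (P4), put $v=x-x'$, $w=y(x)-y(x')$ and $s_i=w_1+\dots+w_i$. Then $w_i$ has the sign of $v_i+s_{i-1}$. If there is a first index $i$ with $|s_i|>|v|$, then $w_i,\dots,w_d$ all have the sign of $s_i$. All other entries are at most $2|v|$ in modulus. So, exchanging $x$ and $x'$ if necessary, $w\ge-2|v|\mathbf 1$.

Write $B=\beta^p e\,l^{\mathsf T}+B_1$, where $e,l>0$ are Perron vectors of $B_0$ and $B_1\to0$ as $p\to\infty$. Let $\zeta$ bound both $\|B_1\|$ and the Lipschitz constant of $f-f^0$. Then

$$f(\theta,x)-f(\theta,x')=\beta^p(l\cdot w)e+z,\qquad |z|\le\zeta(|w|+|v|).$$

If this vector has no strict sign, then $\beta^p|l\cdot w|\le C|z|$, so its norm is at most $C|z|$. From $w\ge-2|v|\mathbf 1$ we get $|w|\le C(|l\cdot w|+|v|)$. Hence $|w|\le C|v|$ for small $\zeta$, and the norm is at most $C\zeta|v|$. These last constants do not depend on $p$, so (P4) holds for large $p$ and small $\mathcal U$. ∎

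### B. An entropy bound for the stretching along orbits

A *path* of length $n$ is an orbit segment $(\theta_j,x_j)_{0\le j\le n}$ together with vectors $v_j\in\mathcal K$ satisfying $v_{j+1}=D_xf(\theta_j,x_j)v_j$. Any $v_0\in\mathcal K$ gives one. The *height* of the path is $S_j=\log_\lambda|v_j|$. With $\Phi_{i,j}=\partial x_j/\partial x_i$, property (P1) gives

$$\lambda^{S_j-S_i}\le\|\Phi_{i,j}\|\le b\lambda^{S_j-S_i},\qquad|S_{j+1}-S_j|\le d+1.\tag5$$

Call step $j$ *rising* if $S_{j+1}-S_j\ge\frac12$. By (P2) and (P3):

> **(R)** If step $j$ is not rising and $\theta_j\notin\mathcal C$, then $x_{j+1}\in Q$ and $S_{j+2}-S_{j+1}\le-\frac12$.

A *valley of depth* $t>0$ is a time interval $[i,j]$ with $\min(S_i,S_j)\ge t+\min_{[i,j]}S$. Let $V_t$ be the largest number of such valleys with disjoint interiors. By (R) each valley contains a visit to $\mathcal C$, so

$$V_t\le Z:=\#\{0\le j<n:\theta_j\in\mathcal C\},\qquad V_t\le(d+1)n/t.\tag6$$

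We measure the oscillation of a path by

$$W=\sum_{j<n}(S_{j+1}-S_j)^+-\Big(\max_jS_j-S_0\Big)\ge0 .$$

The next lemma expresses the pairing of minima with maxima familiar from topological persistence [17].

**Lemma 2.** $W\le\int_0^\infty V_t\,dt$.

*Proof.* We use induction on $n$. Let $S$ be lowest at time $m$. If $m$ is an endpoint, deleting it leaves $W$ unchanged and does not increase $V_t$. Otherwise split the path at $m$ into left and right parts, with maximal heights $H_L$ and $H_R$. The definition gives

$$W=W_L+W_R+\min(H_L,H_R)-S_m.\tag7$$

Always $V_t\ge V_t^L+V_t^R$. For $t\le\min(H_L,H_R)-S_m$ there is one more valley. It runs from the end of the last left valley to the start of the first right valley; on a side with no valley we use the highest point instead. Integration over $t$ completes the induction. ∎

**A deep valley locates the phase:** Take $\theta_0\in[0,1)^N$, and put $f_j(\theta,\cdot)=f(\theta+\{j\omega\},\cdot)$ on $\mathbb R^d$, where braces denote fractional parts. Let $\hat x_j\in[0,1)^d$ represent $x_j$. The *symbol* of step $j$ is $w_j=f_j(\theta_0,\hat x_j)-\hat x_{j+1}\in\mathbb Z^d$. Since $|g(s)-s|\le1$, there are at most $C$ symbols, however large $\lambda$ is. For a time interval $J$ with $|J|$ steps, $w_J$ denotes the word formed by their symbols.

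**Lemma 3.** *There is a constant $C_1$, independent of $\lambda$, with the following property. Fix $J$, a word $w$, and $t\ge1$. Let $\Theta$ be the set of $\theta_0$ for which some path has $w_J=w$ and a valley of depth $t$ inside $J$. Then the $\lambda^{-2t}$-neighborhood of $\Theta$ in $[0,1)^N$ has measure at most $(\lambda|J|)^{C_1}\lambda^{-t}$.*

*Proof.* Write $\ell=|J|$ and let $a$ be a large constant. We may assume $\lambda^t\ge(\lambda\ell)^{3a}$, since otherwise the bound is trivial for $C_1\ge 3a$.

Take a path as in the statement. Let $m$ be the lowest point of its valley, and let $i<m<j$ be the nearest times at which $S\ge S_m+t$. On $[i,j]$ the height lies between $S_m$ and $S_m+t+d+1$. By (5), for $i\le k\le l\le j$,

$$\|\Phi_{i,l}\|\le\lambda^{d+2},\qquad\|\Phi_{k,l}\|\le\lambda^{t+d+2},\qquad\|\Phi_{m,j}\|\ge\lambda^t.$$

Let $|\theta'-\theta_0|\le\lambda^{-2t}$. Let $\xi$ be the point nearest to $\hat x_i$ in a fixed grid of mesh $(\lambda\ell)^{-2a}$. Consider the lifted orbits

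$$z_{l+1}=f_l(\theta_0,z_l),\quad z_i=\hat x_i;\qquad z'_{l+1}=f_l(\theta',z'_l),\quad z'_i=\xi.$$

We claim that $|z'_l-z_l|\le(\lambda\ell)^{-a}$ on $[i,j]$. As long as this holds, (P1) shows that each entry of $D_xf_l$ varies by a factor of at most $2^{1/\ell}$ on the segment from $(\theta_0,z_l)$ to $(\theta',z'_l)$. Products of at most $\ell$ of these positive matrices therefore vary entrywise by a factor of at most 2. The mean value theorem gives

$$|z'_{l+1}-z_{l+1}|\le2\lambda^{d+2}(\lambda\ell)^{-2a}+4\ell\lambda^{d+2-t}\le(\lambda\ell)^{-a},$$

which proves the claim by induction.

All terms in the chain rule for $\partial z'_j/\partial\theta'^{(1)}$ are positive. Keeping only the one from step $m-1$, we get

$$\frac{\partial z'_j}{\partial\theta'^{(1)}}\ge\frac14\Phi_{m,j}\mathbf 1\ge\frac{\lambda^t}{4b}\mathbf 1 .$$

By (4), the word $w$ and the times $i,j$ determine the unit cube containing $z_j$. So the first coordinate of $z'_j$ lies in a prescribed interval of length 3.

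For fixed $(i,j,\xi)$ this coordinate is an increasing function of $\theta'^{(1)}$. The set where it lies in that interval and has derivative at least $\lambda^t/4b$ therefore has measure at most $12b\lambda^{-t}$. There are at most $(\lambda\ell)^C$ choices of $(i,j,\xi)$. ∎

**Summing over all depths:** A valley of depth $t$ thus spends about $t\ln\lambda$ units of information on describing $\theta_0$, while the whole word holds only $Cn$ units. The next result shows that these costs add up, even for nested valleys. Its proof alternates between merging blocks and conditioning on more digits of $\theta_0$. A similar device gives the lower bound for priority encoding in [18].

**Proposition 4.** *Consider a random path of length $n$ whose initial phase has density at most $\lambda^r$, where $r\ge0$. If $t\ge\max(4r,d+1)$, then*

$$\mathbb E\int_t^\infty V_s\,ds\le Cn\Big(\frac1{\ln\lambda}+\frac1t\Big).$$

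*Proof.* Put $t_i=(12N)^{i-1}t$ and $\rho_i=(d+1)/t_i$ for $i\ge1$, and $\rho_0=1$. Let $I$ be the last index with $t_I\le(d+1)n$. If there is none, the integral vanishes by (6).

*Partitions of time.* Start from $\Pi_{I+1}=\{[0,n]\}$. For $i=I,\dots,1$, obtain $\Pi_i$ by cutting each block of $\Pi_{i+1}$ into as many intervals as possible that each contain a valley of depth $t_i$. A block with no such valley is left uncut, and ties are broken by a fixed rule. Let $\Pi_0$ consist of the single steps.

For $i\ge1$, let $m_i$ be the number of blocks of $\Pi_i$ containing a valley of depth $t_i$. By downward induction, either $\Pi_i$ is trivial or all its blocks contain one. Hence $\#\Pi_i\le\rho_in$ and $m_i\ge\#\Pi_{i+1}-1$. Each cut point of $\Pi_{i+1}$ destroys at most one valley of a disjoint family, so

$$V_{t_i}\le m_i+\#\Pi_{i+1}-1\le2m_i.\tag8$$

*Partitions of phase.* Let $\mathcal P_0$ be the trivial partition of $[0,1)^N$. For $i\ge1$, let $\mathcal P_i$ consist of the dyadic cubes with side in $(\frac12\lambda^{-2t_i},\lambda^{-2t_i}]$. Then $\#\mathcal P_{i-1}\le\lambda^{t_i/4}$.

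For a fixed interval $J$, let $p_i(J)$ be the conditional probability of the observed word $w_J$, given the cell of $\mathcal P_i$ that contains $\theta_0$. Define

$$\mathcal L_i=-\sum_{J\in\Pi_i}\ln p_i(J)\ge0 .$$

There are at most $C$ symbols, so $\mathbb E\mathcal L_0\le Cn$.

*Comparing two levels.* Fix $1\le i\le I$ and a nonrandom sequence $\mathbf J=(J_1,\dots,J_k)$ of consecutive intervals with union $J$. Put

$$Y_{\mathbf J}=\frac{p_{i-1}(J_1)\cdots p_{i-1}(J_k)}{p_i(J)} .$$

Let $\chi_J$ be the indicator of the event that $J$ contains a valley of depth $t_i$.

For $\sigma\in\mathcal P_i$, let $\sigma'\in\mathcal P_{i-1}$ be the cell containing it. Let $\nu(\cdot|\sigma')$ be the product of the conditional laws of $w_{J_1},\dots,w_{J_k}$ given $\sigma'$. The event $\{\theta_0\in\sigma,\ w_J=w\}$ contributes at most $\mathbb P(\sigma)\nu(w|\sigma')$ to $\mathbb EY_{\mathbf J}$. Thus $\mathbb EY_{\mathbf J}\le1$.

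If $\chi_J=1$, then $\sigma$ lies in the neighborhood that Lemma 3 assigns to $w$. Summing over $\sigma\subset\sigma'$, then over $w$, and then over $\sigma'$, we obtain

$$\mathbb E(\chi_JY_{\mathbf J})\le\#\mathcal P_{i-1}\,\lambda^r(\lambda|J|)^{C_1}\lambda^{-t_i}\le(\lambda|J|)^{C_1}\lambda^{-t_i/2}.$$

Now set

$$X_{\mathbf J}=Y_{\mathbf J}\,\lambda^{\chi_Jt_i/2}(\lambda|J|)^{-C_1}\prod_l(2|J_l|)^{-2}.$$

Since $\sum_{\ell\ge1}(2\ell)^{-2}<\frac12$, the last product sums to at most 1 over all $\mathbf J$ with a given left endpoint. Hence $\mathbb E\sum_{\mathbf J}X_{\mathbf J}\le2n$.

For each $J\in\Pi_i$, take $\mathbf J$ to be its subdivision by $\Pi_{i-1}$. Apply the inequality $\ln z\le\ln(1/\rho_i)+\rho_iz$ to $z=X_{\mathbf J}$ and sum over these blocks. This gives

$$\mathbb E\Big[\tfrac12m_it_i\ln\lambda+\mathcal L_i-\mathcal L_{i-1}-C_1\sum_{J\in\Pi_i}\ln(\lambda|J|)-2\sum_{J\in\Pi_{i-1}}\ln(2|J|)\Big]\le n\rho_i\Big(\ln\frac1{\rho_i}+2\Big).$$

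The same inequality with $z=|J|$ gives $\sum_{J\in\Pi_i}\ln|J|\le n\rho_i(\ln(1/\rho_i)+1)$ for $0\le i\le I$.

Finally sum over $i$. The terms $\mathcal L_i$ telescope, and the $\rho_i$ decrease geometrically, with $\sum_{i\ge1}\rho_i\le C/t$. Therefore

$$\ln\lambda\sum_it_i\,\mathbb Em_i\le Cn+\frac{Cn\ln\lambda}{t}.$$

Since $V_s$ is nonincreasing in $s$, (8) gives $\int_t^\infty V_s\,ds\le24N\sum_it_im_i$. ∎

### C. Existence of the SNA

Put $\alpha=1/(4d+6)$, so that $-\frac12(1-\alpha)+(d+1)\alpha=-\frac14$. Then (P1) and (P2) imply:

> **(S)** If an orbit lies in $Q'$ at all but $\alpha n$ of $n$ consecutive times, its $x$-derivative over these steps has norm at most $\lambda^{-n/4}$. If two orbits with the same phase lie simultaneously in $Q'$ at all but $\alpha n$ of these times, their distance is multiplied by at most $\lambda^{-n/4}$.

**Lyapunov exponents:** Choose $(\theta_0,x_0)$ uniformly, with $v_0=\mathbf 1$. Lemma 2, Eq. (6), and Proposition 4 with $r=0$ and $t=\ln\lambda$ give

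$$\mathbb EW\le6\varepsilon n\ln\lambda+Cn/\ln\lambda\le Cn/\ln\lambda .$$

By (4), the nonnegative matrix $\Phi_{0,j}$ has mean $A^j$ over $x_0$. Thus

$$\mathbb E\|\Phi_{0,j}\|\le d\|A\|^j,\tag9$$

and Jensen's inequality gives $\mathbb E\max_{j\le n}S_j\le Cn/\ln\lambda$. By the definition of $W$, the expected number of rising steps is at most $Cn/\ln\lambda$. By (R), a bound of the same form holds for the expected number of times $1\le j\le n$ with $x_j\notin Q$.

Take a limit of the time averages of the images of Lebesgue measure, and then a suitable ergodic component. Since $Q$ is closed, this yields an ergodic measure $\mu$ with

$$\mu(x\notin Q)\le\eta:=C/\ln\lambda .$$

It projects to Lebesgue measure, because the rotation is uniquely ergodic. We take $\lambda$ so large that $\eta\ll\alpha$.

Draw two points over the same phase, independently, from the conditional measures of $\mu$. By Birkhoff's theorem and (S), the distance between their orbits tends to zero almost surely. The law of the pair is invariant, so the two points coincide. Thus $\mu$ is carried by the graph of a measurable function $u$. We write $u_j=u(\theta_j)$.

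Let $G$ be the set of $\theta_0$ such that, for every $n\ge1$, each of the intervals $[0,n)$ and $[-n,0)$ contains at most $\alpha n/3$ times with $u_j\notin Q$. The maximal ergodic theorem gives $|G|\ge1-6\eta/\alpha$. For $(\theta_0,x_0)\in G\times Q$ and all $n\ge0$,

$$\operatorname{dist}(x_n,u_n)\le\lambda^{-n/4},\qquad u_n\in Q\ \Rightarrow\ x_n\in Q'.\tag{10}$$

This follows by induction from (S), since $\lambda^{-1/4}<\varepsilon$.

Suppose an orbit never enters $G\times Q$. By (R), step $j$ is rising whenever $\theta_j\notin\mathcal C$ and $\theta_{j+1}\in G$. For almost every $\theta_0$, and large $\lambda$, this forces $\liminf S_n/n\ge\frac14$. On the other hand, (9) and the Borel–Cantelli lemma give $\limsup S_n/n\le C/\ln\lambda$ for almost every initial point.

So almost every orbit enters $G\times Q$. Now (10) proves (i), and (S) proves (ii).

**Information dimension:** Let $\theta,\theta'\in G$ and put $\delta_j=\operatorname{dist}(u(\theta+j\omega),u(\theta'+j\omega))$. Then

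$$\delta_{j+1}\le a_j\delta_j+2\operatorname{dist}(\theta,\theta'),$$

where $a_j=\lambda^{-1/2}$ if both points lie in $Q$, and $a_j=\lambda^{d+1}$ otherwise. We have $a_{-n}\cdots a_{-1}\le\lambda^{-n/4}$ for all $n$, so $u$ is Lipschitz on $G$. By invariance it is Lipschitz on each $G+n\omega$, and these sets cover almost all phases. Such Lipschitz decompositions were used for interval maps in [12,13].

Consequently, for each $\zeta>0$, a set of $\mu$-measure at least $1-\zeta$ is covered by $O(h^{-N})$ boxes of side $h$. The entropy of $\mu$ on the grid of mesh $h$ is therefore at most $(N+\zeta d)\ln(1/h)+O(1)$. Projection to $\mathbb T^N$ bounds it below by $N\ln(1/h)-O(1)$. This proves (iii).

**Topological transitivity:** As in [8,9], we follow a short horizontal segment until it winds around the torus. For $d\ge2$ two winding curves need not meet, and (P4) takes the place of the intersection argument used there.

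A *crossing* is a compact connected set $\Gamma\subset\mathbb R^d$, of diameter at most $2b$, that contains points $z^\pm$ with $z^+-z^-\ge2\cdot\mathbf 1$. Up to integer translations, every sequence of crossings has a subsequence converging to a crossing in the Hausdorff metric.

**Lemma 5.** *If a closed set $\Lambda$ with $F(\Lambda)\subset\Lambda$ contains the projection of $\{\theta\}\times\Gamma$ for some crossing $\Gamma$, then $\Lambda=\mathbb T^{N+d}$.*

*Proof.* Let $\phi$ be the lifted $n$-step map with initial phase $\theta$. Any given point of $\mathbb T^d$ has a lift $\phi(z)$ with $z^-<z<z^+$. By (P1), each step preserves strict order, so $\phi(z^-)<\phi(z)<\phi(z^+)$.

By connectedness, there is $x\in\Gamma$ such that $\phi(x)$ is neither strictly above nor strictly below $\phi(z)$. The same is then true of the two orbits at all earlier times. So (P4) gives $|\phi(x)-\phi(z)|\le4b\,2^{-n}$.

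Thus the fiber of $\Lambda$ over $\theta+n\omega$ is $4b\,2^{-n}$-dense. Every tail of this sequence of phases is dense, and the lemma follows. ∎

Fix $(\theta,x)$ and an integer $M\ge1$. For $0\le s\le1/M$, let $\gamma_n(s)\in\mathbb R^d$ be the lifted $n$th iterate of $x$ with initial phase $\theta+se_1$. Put $\Delta_n=\gamma_n(1/M)-\gamma_n(0)$.

For $n\ge1$, the tangents and chords of $\gamma_n$ lie in $\mathcal K$. So if $\Delta_n$ is unbounded, then $\Delta_n\ge2\cdot\mathbf 1$ at some time. At any such time $\gamma_n$ contains a crossing, and (4) gives $\Delta_{n+j}\ge2A^j\mathbf 1\to\infty$.

**Lemma 6.** *Let $\mathcal N_M$ be the set of $\theta$ for which there is an $x$ such that both end orbits converge to the graph of $u$ as in (i), while $\Delta_n$ stays bounded. Then $|\mathcal N_M|=0$.*

*Proof.* The set is Lebesgue measurable, being the projection of a Borel set. Suppose it has positive measure. By ergodicity there is a $\theta$ such that each $\theta+ke_1/M$, $0\le k<M$, is a forward iterate of a point of $\mathcal N_M$. We obtain lifted orbits $z^k_n\le\bar z^k_n$ with initial phases $\theta+ke_1/M$ and $\theta+(k+1)e_1/M$. Each pair stays a bounded distance apart, and all these orbits converge to the graph modulo $\mathbb Z^d$.

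By (4), $\bar z^k_n-z^{k+1}_n=A^n\mathbf m+o(1)$ for some $\mathbf m\in\mathbb Z^d$. Adding $A^n\mathbf m$ to both orbits of pair $k+1$ gives another such pair. Doing this successively, we may assume that $\bar z^k_n-z^{k+1}_n\to0$ for each $k$.

Then $\bar z^{M-1}_n-z^0_n=\mathbf m_n+o(1)$, where the integer vectors $\mathbf m_n$ are bounded and eventually nonnegative. The two phases differ by $e_1$, so (4) gives

$$\mathbf m_{n+1}=A\mathbf m_n+\mathbf 1\ge\mathbf m_n+\mathbf 1$$

for large $n$. This contradicts boundedness. ∎

Let $\Lambda$ be the closure of the forward orbit of a nonempty open set. By (i) and Lemma 6, for each large $M$ the open set contains a segment of length $1/M$, some iterate of which contains a crossing. Letting $M\to\infty$ produces a crossing in a single fiber of $\Lambda$. So $F$ is transitive, by Lemma 5. Every open set therefore contains a point with dense forward orbit, which gives the assertion about attractors in (iv).

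Finally, suppose $u$ had a continuous version. By unique ergodicity, (S) would apply uniformly to all long orbit segments on its graph. The graph would then attract a neighborhood, which we have just excluded. This proves (iv).

**Discussion:** As usual, "nonchaotic" refers to typical orbits. Unlike forced circle diffeomorphisms, these maps have positive topological entropy. Indeed, the entropy is at least the logarithm of the spectral radius of the action on first homology [19], and here that is the spectral radius of $A$. By (ii), the orbits with a positive exponent nevertheless form a Lebesgue null set.

## III. Typical Orbits and Differential Equations

### A. Density of typical orbits

We now prove (v). We first show that the graph of $u$ very rarely spends much of a long time interval outside $Q$. We then show that it follows one of the crossings found above.

**Two arithmetic facts:** Successive visits to $\mathcal C$ are at least $R=(\kappa/6\varepsilon)^{1/\tau}$ steps apart. So

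$$Z\le1+n/R,\qquad R\to\infty\ \text{ as }\lambda\to\infty.\tag{11}$$

Next, let $X^\rho$ be the $\rho$-neighborhood of a nonempty set $X\subset\mathbb T^N$, with $\rho\le\frac12$. Then

$$\#\{0\le j<n:\theta_j\in X\}\le2|X^\rho|\,n\qquad\text{for }n\ge\rho^{-C}.\tag{12}$$

To see this, fix an integer $k>N+\tau$. Choose $\psi$ with $1_X\le\psi\le1_{X^\rho}$ and $C^k$ norm $O(\rho^{-k})$. Summing its Fourier series along the orbit gives $|\sum_{j<n}\psi(\theta_j)-n\int\psi|\le C\rho^{-k}$. Since $|X^\rho|\ge\rho^N$, (12) follows.

**Large deviations:** Let $\mathcal B_n$ be the open set of $\theta_0$ for which some path of length $n$ has $W>\alpha n/100$. Let $\mathcal M_n$ be the set of $\theta_0$ for which some path of length $2n$ is lowest at its midpoint. We claim that, for $n\ge C$,

$$\text{the }\lambda^{-Cn}\text{-neighborhood of }\mathcal M_n\text{ lies in }\mathcal B_{2n}.\tag{13}$$

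Indeed, by (R), one of the steps $j,j+1$ has size at least $\frac12$ unless $\theta_j\in\mathcal C$. By (11), each half of such a path then has total variation at least $n/5$. By (7), $W$ is at least the total descent of the left half or the total ascent of the right half. The midpoint is lowest, so $W\ge n/10$. By (P1), changing $\theta_0$ by $\lambda^{-Cn}$ changes each height by less than $10^{-3}$. This leaves $W\ge n/20$ and proves (13).

Choose a large constant $q$, then a large integer $n_0$, and then $\lambda$ large. The constants $C$ depend on none of these. Define

$$n_1=n_0^3,\quad n_2=n_1^3,\quad n_3=n_2^3,\qquad n_{i+3}=\lfloor\lambda^{qn_i}\rfloor\quad(i\ge1).$$

For all $i\ge0$ we have $n_{i+1}\ge n_i^3$ and $n_{i+3}\le\lambda^{qn_i}$.

**Lemma 7.** *For $i\ge1$ and $n\ge n_i$, $|\mathcal B_n|\le n_{i+2}^{-4}$.*

*Proof.* Take the least $i$ for which this fails, and a corresponding $n$. Choose $\theta_0$ uniformly in $\mathcal B_n$, together with a path having $W>\alpha n/100$. This condition is open, so $(x_0,v_0)$ can be chosen measurably from a countable set.

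Proposition 4 applies with $r=4qn_{i-1}$ and $t=n_{i-1}^2$. It gives

$$\mathbb E\int_t^\infty V_s\,ds\le Cn\,(1/\ln\lambda+1/n_0).$$

By (6) and (11), the depths $s\le\min(t,n_2^2)$ contribute at most $t+nn_2^2/R\le n/n_0+nn_2^2/R$.

The remaining depths lie in the ranges $n_{j+1}^2\le s\le n_{j+2}^2$, with $1\le j\le i-3$. A valley of such a depth extends at least $n_j$ steps on each side of its lowest point $m$, so $\theta_{m-n_j}\in\mathcal M_{n_j}$. Since $n\ge n_{j+3}$ and $q$ is large, (12) applies with $\rho=\lambda^{-Cn_j}$. By (13) and the minimality of $i$, we get $V_s\le2n\,n_{j+2}^{-4}$. This range thus contributes at most $2n\,n_{j+2}^{-2}$.

Lemma 2 now gives

$$\mathbb EW\le Cn\,(1/\ln\lambda+1/n_0+n_2^2/R)<\alpha n/100,$$

a contradiction. ∎

Put $\ell_i=10(d+1)n_i/\alpha$. Let $E_i$ be the set of $\theta_0$ such that $u_j\notin Q$ at more than $\alpha\ell_i/3$ times in $[0,\ell_i)$. We add to $E_i$ the null set of phases for which $(\theta_j,u_j)_{j\in\mathbb Z}$ is not an orbit in $\operatorname{supp}\mu$.

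**Lemma 8.** *For large $i$, $|E_i|\le n_{i+2}^{-3}$.*

*Proof.* By compactness of the set of directions in $\mathcal K$, a full orbit on the graph carries a path defined for all $j\in\mathbb Z$. By (S), $S_j\to+\infty$ as $j\to-\infty$, for almost every phase.

Take such a phase in $E_i\setminus\mathcal B_{\ell_i}$, outside the added null set. By (R) and (11), there are at least $\alpha\ell_i/4$ rising steps in $[0,\ell_i]$. Since $W\le\alpha\ell_i/100$, some $k\in[0,\ell_i]$ has

$$S_k-S_0\ge\alpha\ell_i/10=(d+1)n_i .$$

Let $m$ minimize $S$ on $(-\infty,k]$. By (5), $n_j\le k-m<n_{j+1}$ for some $j\ge i$. Then $\theta_{m-n_j}\in\mathcal M_{n_j}\subset\mathcal B_{2n_j}$ and $-n_{j+1}<m\le\ell_i$. By Lemma 7,

$$|E_i|\le n_{i+2}^{-4}+\sum_{j\ge i}(n_{j+1}+\ell_i)\,n_{j+2}^{-4}\le n_{i+2}^{-3}.\qquad∎$$

**A crossing in the support:** Let $\Omega_i=\bigcup_{0\le j\le\ell_{i+2}}(E_i-j\omega)$, so that $|\Omega_i|\le Cn_{i+2}^{-2}$. Call $\theta\in G$ *regular* if, for all $i\ge i_0$, it lies outside $\Omega_i$ and the circle $\theta+\mathbb Te_1$ meets $\Omega_i$ in length at most $1/n_{i+2}$. By Fubini's theorem and Markov's inequality, the regular phases have measure greater than $\frac12$ when $i_0$ is large.

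For each $M$ we can therefore choose $\theta\notin\mathcal N_M$ such that $\theta$ and $\theta+e_1/M$ are both regular. Form the curves $\gamma_j$ with $x=0$. Both end orbits satisfy (10), and $\Delta_j\to\infty$.

Call $j$ a *common time* if both ends of $\gamma_j$ lie in $Q'+\mathbb Z^d$. There are infinitely many common times, so there is a first one, $n$, at which the ends lie in different translates of $Q'$. These translates are $2\varepsilon$ apart, so $n\to\infty$ as $M\to\infty$. Define $i$ by $\ell_{i+1}\le n<\ell_{i+2}$. Then $i\to\infty$ as well.

At each common time before $n$, the *whole* curve lies in one translate of $Q'$, because each of its coordinates is monotone in $s$. By regularity and (10), in every subinterval of $[0,n)$ of length $\ell_i$ or $\ell_{i+1}$, all but a fraction $2\alpha/3$ of the times are common. Applying (S) to blocks of length $\ell_i$, we find for every $s$ that

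$$|\gamma_n'(s)|\le2\sum_{j=1}^n\|\Phi_{j,n}\|\le4\ell_i\lambda^{(d+1)\ell_i}\le\lambda^{(d+2)\ell_i}.$$

If $\theta+se_1\notin\Omega_{i+1}$, then (S) applies over the last $\ell_{i+1}$ steps to the pair $\gamma_j(s)$ and $u(\theta+se_1+j\omega)$. So the corresponding point of the curve at time $n$ is within $\lambda^{-\ell_{i+1}/4}$ of $\operatorname{supp}\mu$.

The other values of $s$ have measure at most $1/n_{i+3}$. They account for a part of $\gamma_n$ of length at most

$$\lambda^{(d+2)\ell_i}\big/\lfloor\lambda^{qn_i}\rfloor,$$

which tends to zero if $q>10(d+1)(d+2)/\alpha$.

The two translates of $Q'$ at time $n$ differ by a nonzero integer vector $\mathbf m$, and $\mathbf m\ge0$ because $\Delta_n\ge0$. By (4) and (P2),

$$\Delta_{n+1}\ge A\mathbf m-\lambda^{-1/2}\mathbf 1\ge2\cdot\mathbf 1 .$$

So $\gamma_{n+1}$ contains a crossing. As $M\to\infty$, all but a vanishing part of its length, and hence all of it, comes arbitrarily close to $\operatorname{supp}\mu$. Its phases lie in a segment of length $1/M$. In the limit, $\operatorname{supp}\mu$ contains a crossing in one fiber, and Lemma 5 gives $\operatorname{supp}\mu=\mathbb T^{N+d}$. Almost every orbit generates $\mu$ and is therefore dense. This completes the proof of the theorem. ∎

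### B. Forced differential equations in Euclidean space

The map (3) is not homotopic to the identity, whereas stroboscopic maps of flows are. This obstruction disappears if the torus is placed inside a larger state space.

**Corollary.** *Let $N\ge1$, $d\ge2$, and let $\omega$ be incommensurate. For some $m$ there is a smooth system*

$$\dot z=Y(z,\xi,\theta),\qquad\dot\xi=1,\qquad\dot\theta=\omega$$

*on $\mathbb R^m\times\mathbb T\times\mathbb T^N$ with the following property. After any sufficiently $C^2$-small change of $Y$, the return map to $\xi=0$ has a normally attracting invariant $(N+d)$-torus, on which it is $C^2$-conjugate to a map covered by the theorem.*

*Proof.* Let $\Sigma$ be the suspension of the map (1) with $f=f^0$. The submersion $(\theta,x,s)\mapsto(s,\theta+s\omega)$ sends the suspension flow to the linear flow on $\mathbb T^{1+N}$. Together with a Whitney embedding $\Sigma\to\mathbb R^m$, it embeds $\Sigma$ in $\mathbb R^m\times\mathbb T^{1+N}$.

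The normal spaces in $\mathbb R^m$ to the fibers of this submersion give a tubular neighborhood of $\Sigma$, whose projection preserves $(\xi,\theta)$. Lift the flow to this normal bundle by a metric connection, add a strong linear contraction in the normal directions, and cut off the $z$-component away from $\Sigma$. This defines $Y$.

For strong enough contraction, the torus $\Sigma\cap\{\xi=0\}$ is 2-normally hyperbolic and attracting for the return map. A compact 2-normally hyperbolic invariant manifold persists, as a $C^2$-close invariant manifold, under $C^2$-small perturbations [20, Theorem 4.1]. The tubular projection conjugates the restricted perturbed map to a map of the form (1) with $f\in\mathcal U$. ∎

The additional Lyapunov exponents are negative, and the conjugacy preserves both dimensions. In particular, two forcing frequencies ($N=1$) suffice for robust SNA's with $D_1=1$ and arbitrarily large $D_0$.

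## IV. Conclusion

The result of [9], that robustly $D_1=N$ and $D_0=N+1$ if an exponent is negative, has an unconditional counterpart with $D_0=N+d$ for every $d\ge2$. One open set of maps works for all incommensurate frequencies, and the attractors can be realized in forced differential equations. The main ingredient is Proposition 4, which limits the total effect of resonances by the information that an orbit can carry about its phase.

The construction needs strong nonlinearity, so it does not address the weakly nonlinear sine map studied numerically in [9]. Also, density of almost every orbit is proved only for the Diophantine class fixed in advance. For other frequencies, $D_0=N+d$ holds in the topological sense of [9], and we do not know whether $\mu$ always has full support.
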